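\documentclass[oneside]{amsart}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Qbar}{{\overline{\mathbb Q}}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
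\newcommand{\cZ}{\mathcal Z}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\Vf}{V^{\mathrm{fix}}}
\newcommand{\Vm}{V^{\mathrm{mov}}}
\numberwithin{equation}{section}

\begin{document}
\title[Endomorphism rings of genus 2 Jacobians with few bad primes]{Endomorphism rings of Jacobians of genus 2 curves with few primes of bad reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that only finitely many orders in quaternion division algebras are geometric endomorphism rings of Jacobians of genus $2$ curves which are defined over number fields of bounded degree and have a bounded number of bad primes. Neither the field nor the primes are fixed. If one also counts the primes at which the curve acquires an extra involution, then Coleman's finiteness conjecture holds for all endomorphism rings, real multiplication included. We first show that points of bounded degree which carry an exceptional Tate class cannot approach a divisor with small monodromy too closely at any one place. The proof applies Runge's method and the Subspace Theorem in an $\ell$-adic tower, over a base of arbitrary dimension. We then conclude by studying the degenerations of genus $2$ curves.
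\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A conjecture attributed to Coleman (see \cite{BFGR06}) predicts that only finitely many rings $\End(A_\Qbar)$ arise from abelian varieties $A$ of a given dimension over number fields of a given degree. It holds for abelian varieties with complex multiplication (CM), by Orr and Skorobogatov \cite{OS18}. For geometrically split abelian surfaces over $\Q$, the classification of the endomorphism algebras is the subject of the article \cite{FG20} of Fit\'e and Guitart, which is our starting point. They single out the two cases of the conjecture which remain open for geometrically simple surfaces: real quadratic fields and quaternion division algebras.

Let us recall what is known in these two cases. Particular quaternion algebras have been excluded for surfaces of $\GL_2$-type over $\Q$ (see \cite{BFGR06} and \cite{Rot08}). The conjecture holds in every one-parameter family, by the uniform open image theorem of Cadoret and Tamagawa \cite{CT13} (see the appendix of \cite{OSZ21}, and \cite{OAI26} for quaternionic points of arbitrary degree on Hodge generic curves). That theorem rests on the growth of gonality in towers of curves, and no analogue is known for the whole three-dimensional moduli space of genus $2$ curves.

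In this article we work on the whole moduli space, and we impose instead a condition on the reductions of the curve. Let $C$ be a genus $2$ curve over a number field. We write $\End(C)$ for the ring $\End(\Jac(C)_\Qbar)$. We say that a prime is \emph{bad} for $C$ if the stable reduction of $C$ is singular there. We say that it is \emph{special} if it is bad, or if the stable reduction has an involution other than the hyperelliptic one. Our main result is the following.

\begin{theorem}\label{theorem: QM}
Let $d$ and $s$ be positive integers. Only finitely many orders in quaternion division algebras occur as $\End(C)$, where $C$ is a genus $2$ curve over a number field of degree at most $d$ with at most $s$ bad primes.
\end{theorem}

In other words, in bounded degree the number of bad primes of a curve with quaternionic multiplication tends to infinity with the discriminant of its endomorphism ring. The next two theorems also cover real multiplication.

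\begin{theorem}\label{theorem: all}
Let $d$ and $s$ be positive integers. Only finitely many rings occur as $\End(C)$, where $C$ is a genus $2$ curve over a number field of degree at most $d$ with at most $s$ special primes.
\end{theorem}

Let $h(C)$ be the logarithmic height of the moduli point of $C$ (see \S\ref{section: invariants}).

\begin{theorem}\label{theorem: large prime}
Let $d\geq 1$ and $\varepsilon>0$. Only finitely many algebras occur as $\End(C)\otimes\Q$, where $C$ is a genus $2$ curve over a number field of degree at most $d$ having a bad prime $\fp$ with $\log \operatorname{N}\fp\geq \varepsilon\, h(C)$.
\end{theorem}

If both the field and the set of bad primes are fixed, Faltings' theorem leaves finitely many curves and there is nothing to prove. This is not so in the theorems above. For instance, Brun's sieve applied to the discriminant and the skew invariant of binary sextics shows that, for $s$ large, the curves over $\Q$ with at most $s$ special primes are Zariski dense in moduli. We stress that we do not prove Coleman's conjecture for all genus $2$ curves, and that our proofs are ineffective.

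The three theorems come from one statement about local heights. For a place $w$ of $\Qbar$, we define in \S\ref{section: invariants} real numbers $\delta_w(C)$ and $\iota_w(C)$. They measure how close $C$ is, at $w$, to being singular and to having an extra involution, respectively.

\begin{theorem}\label{theorem: local heights}
Let $(C_i)$ be a sequence of genus $2$ curves over number fields of bounded degree such that the rings $\End(C_i)$ are pairwise non-isomorphic.
\begin{enumerate}[i)]
\item If no $C_i$ has an extra involution, then $\sup_w \iota_w(C_i)=o(h(C_i))$.
\item If every $\End(C_i)\otimes \Q$ is a quaternion division algebra, then we also have $\sup_w \delta_w(C_i)=o(h(C_i))$.
\end{enumerate}
\end{theorem}

The closest earlier results of this kind concern CM curves. Goren and Lauter \cite{GL07} bound their bad primes, and Habegger and Pazuki \cite{HP17} show that, in certain families, CM curves of large discriminant must have bad reduction. Their methods are specific to complex multiplication.

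The paper is organized as follows. In Section~\ref{section: Tate} we prove a general theorem on $\ell$-adic local systems over a base of any dimension (Theorem~\ref{theorem: Tate}). As in \cite{CT12,CT13}, a point which carries an exceptional Tate class lifts, with no growth in degree, to every level of a tower of covers. If the monodromy along a divisor fixes a vector, then the divisor breaks up in this tower into disjoint pieces of arbitrarily small relative degree. At a given place a point is close to only one piece. For varying places we bound its proximity to that piece by Runge's method, in the spirit of Levin \cite{Lev08}, Bilu--Parent \cite{BP11}, and Le Fourn \cite{LF19}. For a fixed place we use the Subspace Theorem in the manner of Corvaja and Zannier \cite{CZ02}. In dimension one, this last step recovers the approach to the class number one problem through Siegel's theorem which is described in the appendix of \cite{Ser97}.

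In Section~\ref{section: genus 2} we check that the relevant degenerations of genus $2$ curves have such small monodromy. This has to be done on every subvariety of the moduli space of dimension at least $2$. In Section~\ref{section: proofs} we put the two sections together and prove the four theorems above.

\subsection*{Notations and terminology}
For an abelian variety $A$, we write $\End(A)$ for its endomorphism ring and $\End^0(A)$ for $\End(A)\otimes\Q$. An \emph{extra involution} of a genus $2$ curve is a non-hyperelliptic involution, defined over an algebraic closure. We write $G_K$ for the absolute Galois group of $K$ and $\chi$ for the $\ell$-adic cyclotomic character. A sequence of points of an irreducible variety is \emph{generic} if every proper closed subset contains only finitely many of its terms. Every sequence of distinct points of a variety has a subsequence which is generic in an irreducible subvariety of positive dimension.

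For a place $w$ of $\Qbar$, the absolute value $|\cdot|_w$ extends one of the usual absolute values of $\Q$. If $D$ is a Cartier divisor on a projective variety, $\lambda_{D,w}$ denotes a Weil function for $D$ with respect to $|\cdot|_w$. If $D$ and a point $P$ outside its support are defined over a number field $L$, then
\begin{equation}\label{eq: height}
h_D(P)=\sum_{w} n_w\,\lambda_{D,w}(P)+O(1),\qquad n_w=\frac{[L_w:\Q_w]}{[L:\Q]},
\end{equation}
where $w$ runs over the places of $L$. Terms $O(1)$ never depend on the point or on the place. We refer to \cite{BG06} for the formalism of heights.

\section{Exceptional Tate classes and local heights}\label{section: Tate}

The aim of this section is to prove Theorem~\ref{theorem: Tate}, in which abelian varieties play no role. We work under the following hypothesis.

\begin{hypothesis}\label{hypothesis}
Let $K$ be a number field and $\ell$ a prime.
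\begin{enumerate}[i)]
\item $Z/K$ is a smooth, projective, geometrically irreducible variety of dimension $n\geq 1$, with a faithful action over $K$ of a finite group $G$. The open subset $Z^\circ$ is the complement of a $G$-stable simple normal crossings divisor $\partial$, and $E$ is a geometrically irreducible component of $\partial$.
\item $\varrho\colon\pi_1(Z^\circ)\to\GL(U)$ is a continuous representation on a finite-dimensional $\Q_\ell$-vector space. It extends to a model of $Z^\circ$ over $\cO_K[1/N]$ for some $N$.
\item The image $\Gamma$ of $\pi_1(Z^\circ_\Qbar)$ has connected Zariski closure, and it acts irreducibly and non-trivially on $U$.
\item There are a non-zero $u\in U$ and an integer $m$ such that a decomposition group $D_E\subseteq G_{K(Z)}$ of the valuation defined by $E$ acts on $u$ through $\chi^m$.
\end{enumerate}
\end{hypothesis}

The representation $\varrho$ is allowed to be unramified along $E$.

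\begin{definition}
A point $P\in Z^\circ(\Qbar)$ is \emph{exceptional} if $G_{K(P)}$ fixes a non-zero vector in the fibre of $U^\vee$ at $P$. A point of a $K$-variety with an action of $G$ is \emph{$G$-rational} if all its conjugates over $K$ lie in its $G$-orbit.
\end{definition}

A $G$-rational point has degree at most $|G|$ over $K$. We will see in Lemma~\ref{lemma: symmetrize} that arbitrary points of bounded degree can be reduced to this case.

\begin{theorem}\label{theorem: Tate}
Assume Hypothesis~\ref{hypothesis}, and let $h$ be an ample height on $Z$. If $(P_i)$ is a generic sequence of exceptional $G$-rational points of $Z^\circ$, then
\[
\sup_w\lambda_{E,w}(P_i)=o(h(P_i)).
\]
\end{theorem}

\subsection{A tower of covers}

Fix a $\pi_1(Z^\circ)$-stable lattice $\Lambda\subset U$ containing $u$, and give $\Gamma$ the Haar measure of volume $1$. For $r\geq 1$, put
\[
\mu_r=\max_{x,t}\ \vol\{\gamma\in\Gamma : \langle\gamma x,u\rangle\equiv t \bmod \ell^r\},
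\]
where $x$ runs over the primitive vectors of $\Lambda^\vee$ and $t$ over $\Z_\ell$.

\begin{lemma}\label{lemma: measure}
We have $\mu_r\to 0$ as $r\to\infty$.
\end{lemma}

\begin{proof}
Let $x$ be primitive. Suppose that the analytic function $\gamma\mapsto\langle\gamma x,u\rangle$ on the $\ell$-adic Lie group $\Gamma$ takes some value on a set of positive measure. Then it is constant on a coset of an open subgroup. Such a coset is Zariski dense in $\Gamma$, by the connectedness assumption, so the function is constant. Hence $\gamma x-x$ is orthogonal to $\Gamma u$ for every $\gamma\in\Gamma$. Since $\Gamma u$ spans $U$, the vector $x$ is fixed by $\Gamma$, which contradicts part iii) of Hypothesis~\ref{hypothesis}.

Thus, for each pair $(x,t)$, the volume above decreases to $0$. It is a locally constant function of $(x,t)$ on a compact set, so the convergence is uniform by Dini's theorem.
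\end{proof}

Let $X_r^\circ\to Z^\circ$ be the finite \'etale cover whose fibre over $z$ is the set of families $(x_g)_{g\in G}$, where $x_g$ is a primitive vector in the fibre of $\Lambda^\vee/\ell^r$ at $gz$. The group $G$ acts on $X_r^\circ$ by $g'(z,(x_g))=(g'z,(x_{gg'}))$. Let $\pi\colon X_r\to Z$ be the normalization of $Z$ in $X_r^\circ$. It is a finite $G$-equivariant morphism, and $X_r$ need not be connected.

\begin{lemma}\label{lemma: lift}
Let $P$ be an exceptional point with trivial stabilizer in $G$, whose $G$-orbit equals its $G_K$-orbit. Then $P$ lifts to a compatible system of $G$-rational points $Q_r\in X_r^\circ(K(P))$.
\end{lemma}

\begin{proof}
Let $x$ be a primitive vector in the fibre of $\Lambda^\vee$ at $P$ which is fixed by $G_{K(P)}$. For $g\in G$, choose $\sigma\in G_K$ with $\sigma P=gP$ and put $x_g=\sigma x$; this does not depend on $\sigma$. If $\tau P=g'P$, then $\tau\sigma P=gg'P$, so $\tau x_g=x_{gg'}$. Hence $Q_r=(P,(x_g \bmod \ell^r))$ satisfies $\tau Q_r=g'Q_r$.
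\end{proof}

The prime divisors of $X_{r,\Qbar}$ above $E$ correspond to the orbits of the group $D_E\cap G_{\Qbar(Z)}$ on the geometric generic fibre of $\pi$. This group fixes $u$, so the function
\[
t\colon (x_g)\longmapsto\langle x_1,u\rangle\in\Z/\ell^r
\]
is constant on each orbit. Collecting the prime divisors, with their multiplicities, according to the value of $t$, we write
\[
\pi^*E=\sum_{t\in\Z/\ell^r}E_t .
\]
Since $D_E$ surjects onto $G_K$, part iv) of Hypothesis~\ref{hypothesis} gives
\begin{equation}\label{eq: Galois}
\sigma E_t=E_{\chi(\sigma)^{-m}t}\qquad\text{for }\sigma\in G_K .
\end{equation}

Enlarge $N$ so that $\ell\mid N$, so that $Z$, $\partial$, and the action of $G$ extend to a smooth projective scheme $\cZ$ over $\cO_K[1/N]$ with a relative simple normal crossings divisor, and so that $\varrho$ extends to its complement. This $N$ does not depend on $r$. Let $\cE$ be the closure of $E$ in $\cZ$. After extending scalars to $\cO_K[1/N,\zeta_{\ell^r}]$, let $\cE_t$ be the closure of the support of $E_t$ in the normalization of $\cZ$ in $X_r$.

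\begin{lemma}\label{lemma: pieces}
\begin{enumerate}[i)]
\item The $\cE_t$ are pairwise disjoint, and they cover the preimage of $\cE$. In particular, the $E_t$ are Cartier divisors with disjoint supports.
\item If $X$ is a connected component of $X_{r,\Qbar}$, of degree $e$ over $Z_\Qbar$, then we have $\pi_*(E_t|_X)=e_tE$ with $e_t\leq\mu_re$.
\item Suppose that $m\neq0$. Let $(Q_r)$ be as in Lemma~\ref{lemma: lift} and let $w\nmid N$ be a finite place of $\Qbar$. If $Q_r$ reduces into $\cE_t$ modulo $w$, then $t=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R$ be the strict henselization of $\cZ$ at a point of $\cE$. Let $z_1\cdots z_k=0$ be an equation of the boundary, with $\cE$ given by $z_1=0$. The generic points of the boundary have characteristic $0$, so our cover is tame. By Abhyankar's lemma \cite[Exp.~XIII, \S5]{SGA1}, each connected component of its base change to $R$ is dominated by the spectrum of a regular local ring $R[z_1^{1/a},\dots,z_k^{1/a}]$. The preimage of $\cE$ in this spectrum is irreducible. Hence only one irreducible component of the preimage of $\cE$ passes through any given point. Each such component dominates $\cE$, and i) follows.

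The integer $e_t$ is the number of points of the geometric generic fibre of $X\to Z_\Qbar$ at which $\langle x_1,u\rangle=t$. This fibre is one orbit of $\pi_1(Z^\circ_\Qbar)$, and $x_1$ maps it equivariantly onto the $\Gamma$-orbit of a primitive vector. This proves ii).

In iii), the point $P$ reduces into $\cE$. By i), for every $r'$ there is a unique $t_{r'}$ such that $Q_{r'}$ reduces into $\cE_{t_{r'}}$. These elements are compatible, so they define some $t_\infty\in\Z_\ell$. Let $\sigma\in G_{K(P)}$ be a Frobenius element at $w$. It fixes both $Q_{r'}$ and $w$, so \eqref{eq: Galois} gives $\chi(\sigma)^mt_\infty=t_\infty$. As $\chi(\sigma)$ is an integer greater than $1$, we get $t_\infty=0$.
\end{proof}

\subsection{Sections with high vanishing}

Let $H_0$ be a very ample divisor on $Z/G$, and denote by $H$ its pullback to $Z$ or to $X_r$. Let $X$ be a connected component of $X_{r,\Qbar}$ which contains a $G$-rational point. Every conjugate of $X$ over $K$ is then a translate of $X$ by an element of $G$. Hence
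\[
W=\Big(\bigcup_{g\in G}gX\Big)\Big/G
\]
is a geometrically integral variety over $K$, finite over $Z/G$. We denote by $S_k$ the $K$-vector space of sections of the pullback of $kH_0$ to $W$. We regard $S_k\otimes\Qbar$ as a base point free subspace of $H^0(X,kH)$.

\begin{lemma}\label{lemma: sections}
For every integer $M\geq1$ there is an $r$ with the following property. For every $X$ as above, every $t\in\Z/\ell^r$, and every large $k$, the sections $s\in S_k\otimes\Qbar$ which vanish along $MkE_t|_X$ form a subspace of dimension at least $\frac12\dim S_k$.
\end{lemma}

\begin{proof}
Let $e$ be the degree of $X$ over $Z_\Qbar$, and write $E_t$ for $E_t|_X$. The degree of $W$ over $Z/G$ is at least $e$, so
\begin{equation}\label{eq: dimension}
\dim S_k\geq e\,\frac{k^n}{n!}+O(k^{n-1}).
\end{equation}
Filtering by the order of vanishing along $E_t$, we see that the codimension of our subspace is at most
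\[
\sum_{j=0}^{Mk-1}h^0\big(E_t,\ kH-jE_t\big).
\]
By part i) of Lemma~\ref{lemma: pieces}, the bundles $\cO(E_t)$ and $\pi^*\cO(E)$ have the same restriction to $E_t$. Choose $c\geq 1$, independent of $r$, such that $cH+E$ is base point free on $Z$. Multiplication by general sections of $cH+E$ and of $H$, which do not vanish at the associated points of $E_t$, shows that each term of the sum is at most $h^0(E_t,k(1+Mc)H)$. By part ii) of Lemma~\ref{lemma: pieces}, the codimension is therefore at most
\[
M(1+Mc)^{n-1}\,(E\cdot H^{n-1})\,\mu_r\,e\,\frac{k^n}{(n-1)!}+O(k^{n-1}).
\]
In view of \eqref{eq: dimension}, it suffices to choose $r$ with $nM(1+Mc)^{n-1}(E\cdot H^{n-1})\mu_r<1/2$. This is possible by Lemma~\ref{lemma: measure}.
\end{proof}

\subsection{Proof of Theorem~\ref{theorem: Tate}}

We will use the Subspace Theorem of Schmidt and Schlickewei in the following form. It follows from \cite[Theorem~7.2.2]{BG06}, applied over a Galois extension of $K$ which contains the coefficients, with the conjugate forms at the conjugate places.

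\begin{theorem}[Schmidt--Schlickewei]\label{theorem: subspace}
Let $w$ be a place of $\Qbar$, and let $L_1,\dots,L_b$ be independent linear forms in $b$ variables over $\Qbar$. Every $y\in\PP^{b-1}(K)$ outside a certain finite union of hyperplanes satisfies
\[
\sum_{j=1}^b\log\frac{\max_l|y_l|_w}{|L_j(y)|_w}\leq[K:\Q]\,(b+1)\,h(y).
\]
\end{theorem}

We may take $h=h_H$. By Northcott's theorem, $h(P_i)\to\infty$. Suppose that the conclusion fails. After passing to a subsequence, there are $\varepsilon>0$ and places $w_i$ with
\[
\lambda_{E,w_i}(P_i)\geq\varepsilon\, h(P_i).
\]
We may assume that the $P_i$ have trivial stabilizer, and that the subgroup of those $g\in G$ for which $gP_i$ is conjugate to $P_i$ does not depend on $i$. We replace $G$ by this subgroup, so that Lemma~\ref{lemma: lift} applies to every $P_i$. We may also assume that either the $w_i$ lie over pairwise distinct prime numbers, or they all lie over one place of $K$. In the second case we replace each $P_i$ by a conjugate, and so arrange that $w_i=w$ is constant. The sequence is still generic, because conjugates are $G$-translates.

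Fix an integer $M>4\,[K:\Q]\,|G|/\varepsilon$ and let $r$ be given by Lemma~\ref{lemma: sections}. Let $Q_i\in X_r^\circ(K(P_i))$ be the lift of $P_i$ given by Lemma~\ref{lemma: lift}. Since the $E_t$ have disjoint supports,
\[
\lambda_{E,w_i}(P_i)=\max_t\lambda_{E_t,w_i}(Q_i)+O(1).
\]
After passing to a subsequence, the $Q_i$ lie on one component $X$, where they form a generic sequence, and there is a $t$ such that
\begin{equation}\label{eq: close}
\lambda_{E_t,w_i}(Q_i)\geq\varepsilon\,h(P_i)-O(1)\qquad\text{for all }i.
\end{equation}
Fix a large $k$ for which the conclusion of Lemma~\ref{lemma: sections} holds, and put $b=\dim S_k$.

Suppose first that the $w_i$ lie over distinct primes. For $i$ large, \eqref{eq: close} shows that $Q_i$ reduces into $\cE_t$ modulo $w_i$. By part iii) of Lemma~\ref{lemma: pieces}, either $m=0$ or $t=0$. In both cases $E_t$ is defined over $K$, by \eqref{eq: Galois}. The field of definition of $X$ is contained in $K(P_i)$, since $X$ is the only component through $Q_i$. We may therefore apply \eqref{eq: height} with $L=K(P_i)$. As $E_t$ is effective, we obtain
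\[
h_{E_t}(Q_i)\geq\frac{\varepsilon}{[K:\Q]\,|G|}\,h(P_i)-O(1).
\]
On the other hand, $kH-MkE_t$ has a non-zero section on $X$, which vanishes at only finitely many $Q_i$. Thus $h_{E_t}(Q_i)\leq h(P_i)/M+O(1)$. This contradicts the choice of $M$.

Suppose now that $w_i=w$ for all $i$. A $K$-basis of $S_k$ defines a morphism $\varphi\colon X\to\PP^{b-1}$ whose image lies in no hyperplane. It factors through $W$, and $Q_i$ is $G$-rational, so $\varphi(Q_i)\in\PP^{b-1}(K)$. Moreover $h(\varphi(Q_i))=k\,h(P_i)+O(1)$. Choose a basis $L_1,\dots,L_b$ of $S_k\otimes\Qbar$ at least half of whose members vanish along $MkE_t$. By genericity, Theorem~\ref{theorem: subspace} applies to $\varphi(Q_i)$ for $i$ large. Together with \eqref{eq: close}, it gives
\[
\frac b2\,Mk\,\varepsilon\,h(P_i)\leq[K:\Q]\,(b+1)\,k\,h(P_i)+O(1).
\]
Hence $M\varepsilon\leq4[K:\Q]$, which is again a contradiction. \qed

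\section{Degenerations of genus 2 curves}\label{section: genus 2}

In this section we construct, for families of genus $2$ curves, the representation $U$ and the vector $u$ required by Hypothesis~\ref{hypothesis}. We use without comment the description of the stable reduction, in residue characteristic different from $2$, in terms of the relative position of the Weierstrass points (see \cite{Liu93}).

\subsection{Invariants of six points}\label{section: invariants}

Let $x_a=(\xi_a:\eta_a)$, for $1\leq a\leq6$, be the branch points of a genus $2$ curve $C$, and put $[ab]=\xi_a\eta_b-\xi_b\eta_a$. For each of the $15$ partitions $\nu=\{ab,cd,ef\}$ of the indices into pairs, put
\[
p_\nu=[ab][cd][ef],\qquad R_\nu=[ad][cf][eb]-[af][cb][ed].
\]
These quantities are defined up to sign. Up to sign, $R_\nu$ is the determinant of the three binary quadratic forms whose roots are the pairs of $\nu$. It vanishes if and only if an involution of $\PP^1$ exchanges the two points of each pair. Thus $C$ has an extra involution if and only if some $R_\nu$ is zero.

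For $C$ defined over $\Qbar$, let $h(C)$ be the Weil height of the point $(p_\nu)_\nu\in\PP^{14}$. It is comparable to the height of the Igusa invariants of $C$. The cross-ratios of the $x_a$ are, up to sign, among the quotients $p_\mu/p_\nu$. Hence there are only finitely many $\Qbar$-isomorphism classes of curves of bounded height and degree. Define
\[
\delta_w(C)=\log\max_{\mu,\nu}|p_\mu/p_\nu|_w,\qquad
\iota_w(C)=\log\max_{\mu,\nu}|p_\mu/R_\nu|_w,
\]
the latter when $C$ has no extra involution. By the product formula,
\begin{equation}\label{eq: product formula}
h(C)\leq\sum_wn_w\,\delta_w(C)\qquad\text{and}\qquad h(C)\leq\sum_wn_w\,\iota_w(C),
\end{equation}
where $w$ runs over the places of a number field over which the $x_a$ are defined.

\subsection{Monodromy}\label{section: monodromy}

Let $\cM/\Q$ be the variety which parametrizes the smooth curves
\[
y^2=x(x-1)(x-a_1)(x-a_2)(x-a_3)
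\]
together with a basis of the $3$-torsion of their Jacobian. Its maps to $\PP^{14}$ and to the moduli space of principally polarized abelian surfaces have finite fibres. A genus $2$ curve over a field of degree $d$ is $\Qbar$-isomorphic to the fibre at a point of $\cM$ whose degree is bounded in terms of $d$. We recall that all the geometric endomorphisms of an abelian variety in characteristic $0$ are defined over any field over which its $3$-torsion points are defined \cite[Theorem~2.4]{Sil92}. We also recall that specialization maps of endomorphism rings in residue characteristic $0$ are injective with torsion-free cokernel.

For the rest of this section, $Y\subseteq\cM_K$ is a geometrically irreducible subvariety of dimension at least $2$, and $Z/K$ is a smooth, projective, geometrically irreducible variety with a dominant morphism $Z^\circ\to Y$ from an open subset. Let $C/K(Z)$ be the generic curve and $A$ its Jacobian. We take $\ell=3$, and we let $T$ be the rational $3$-adic Tate module of $A$. It is a representation of $\pi_1(Z^\circ)$ which extends to an integral model, and it carries the Weil pairing $\langle\ ,\ \rangle$, with multiplier $\chi$.

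\begin{lemma}\label{lemma: monodromy}
One of the following holds.
\begin{enumerate}[a)]
\item $\End^0(A)=\Q$, and the geometric monodromy on $T$ has Zariski closure $\Sp_4$.
\item $\End^0(A)=F$ is a real quadratic field or $\Q\times\Q$, and the geometric monodromy on $T$ has Zariski closure $(\Res_{F/\Q}\SL_2)_{\Q_3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the classification of the Hodge groups of abelian surfaces (see \cite{MZ99}), $\Sp_4$ and $\Res_{F/\Q}\SL_2$ are the only ones whose symmetric domain has dimension at least $2$. So the Hodge group of a very general complex fibre is one of them. The connected algebraic monodromy group is a normal $\Q$-subgroup of it \cite[Theorem~1]{And92}. If it were a proper subgroup, $A$ would be isotrivial or have an isotrivial elliptic factor, and then $\dim Y\leq1$. Finally, the monodromy is trivial modulo $3$. Each of its elements is therefore the exponential of an element of its Lie algebra, and its Zariski closure is connected.
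\end{proof}

Decompose
\[
\End(T)=\Q_3\oplus V\oplus\fsp,
\]
where $V$ is the $5$-dimensional space of self-adjoint endomorphisms of trace zero and $\fsp$ is the space of skew-adjoint ones. Put $\Vf=V\cap(\End^0(A)\otimes\Q_3)$, and let $\Vm$ be its orthogonal complement in $V$ for the trace form. The group $\pi_1(Z^\circ)$ acts trivially on $\Vf$. By Lemma~\ref{lemma: monodromy}, the geometric monodromy on $\Vm$ is Zariski dense in $\mathrm{SO}_5$ in case a), and in $\mathrm{SO}_4$ in case b). Hence $\Vm$ satisfies parts ii) and iii) of Hypothesis~\ref{hypothesis}, and so does $\fsp$ in case a). Both representations are self-dual.

\subsection{Eigenvectors at the boundary}

\begin{proposition}\label{proposition: boundary}
Assume that $C$ has no extra involution. Let $E$ be a geometrically irreducible prime divisor of $Z$, with decomposition group $D_E$.
\begin{enumerate}[i)]
\item If $E$ is a pole of some $p_\mu/R_\nu$, then $D_E$ acts through $1$ or $\chi$ on a non-zero vector of $\Vm$.
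\item If $E$ is a pole of some $p_\mu/p_\nu$ and $A$ is simple, then either the same conclusion holds, or we are in case a) and $D_E$ acts through $\chi$ on a non-zero vector of $\fsp$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since the $3$-torsion of $A$ is rational, $C$ has stable reduction $C_0$ over the residue field $K(E)$. Let $\tau$ be the toric rank of $\Pic^0(C_0)$. The torus is split, because $D_E$ acts on its character group through a finite group which is trivial modulo $3$. So $D_E$ acts through $\chi$ on the toric part $T^t\subset T$, which has dimension $\tau$. The rational Tate module of $\Pic^0(C_0)$ is the orthogonal complement of $T^t$, and the Weil pairing on it is induced by that of the Jacobian of the normalization $\widetilde C_0$ (see \cite[Exp.~IX]{SGA7}). We distinguish three cases.

Suppose that $\tau=2$, and let $v_1,v_2$ be a basis of $T^t$. The endomorphism
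\[
u\colon y\longmapsto\langle y,v_1\rangle v_2-\langle y,v_2\rangle v_1
\]
is non-zero, nilpotent, and self-adjoint, and $D_E$ acts on it through $\chi$. As $D_E$ acts trivially on $\Vf$, we have $u\in\Vm$.

Suppose that $\tau=0$. If $C_0$ is smooth, then in a suitable coordinate all the $p_\nu$ are units at $E$. We are then in the situation of i) and $R_\nu$ vanishes along $E$, so $C_0$ has an extra involution. If $C_0$ is singular, $\Pic^0(C_0)$ is a polarized product of elliptic curves. In both cases $\Pic^0(C_0)$ has an involution $j\neq\pm1$ which preserves the polarization. It is defined over $K(E)$ and gives a vector of $V$ fixed by $D_E$. If this vector were in $\Vf$, then $j$ would lie in $\End^0(A)$, hence in $\End(A)$, and $C$ would have an extra involution by Torelli's theorem. So its projection to $\Vm$ is non-zero.

Suppose finally that $\tau=1$. The algebra $\End^0(A)$ acts on the rational character group of the torus, which has dimension $1$, so it is not a quadratic field. In the situation of ii) we are therefore in case a). If $v$ spans $T^t$, the vector $u\colon y\mapsto\langle y,v\rangle v$ of $\fsp$ has the required property.

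It remains to treat i) when $\tau=1$. We claim that $\Pic^0(C_0)$ contains an elliptic curve $B$ such that the isogeny $B\to\Jac(\widetilde C_0)$ has degree at most $2$. If $C_0$ is reducible, it is the union of an elliptic curve and a nodal rational curve, and the claim is clear. If $C_0$ is irreducible, then in a suitable coordinate exactly two branch points, say $x_1$ and $x_2$, have the same reduction. The reductions of the three quadratic forms attached to $\nu$ are linearly dependent. If $1$ and $2$ were in different pairs of $\nu$, two of these forms would be independent with the common root $x_1$. The third would then vanish at $x_1$ as well, which is not the case. So $\{1,2\}$ is a pair of $\nu$, and the involution of $\PP^1$ which exchanges the points of each of the other two pairs fixes $x_1$. Over an algebraic closure, $C_0$ is thus of the form
\[
y^2=x^2(x^2-\alpha)(x^2-\beta).
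\]
It has a map of degree $2$ to the elliptic curve $y^2=X(X-\alpha)(X-\beta)$, and pulling back line bundles proves the claim.

The curve $B$ is the largest abelian subvariety of $\Pic^0(C_0)$, so it is defined over $K(E)$. Its rational Tate module is a $D_E$-stable plane in $T$ on which the Weil pairing is non-degenerate. The endomorphism $u$ which is $1$ on this plane and $-1$ on its orthogonal complement is a vector of $V$ fixed by $D_E$.

To conclude, we show that $\Vf=0$. Otherwise $\End^0(A)=\Q\times\Q$, and $A$ contains an elliptic curve $A_1$ with good reduction at $E$, which specializes to $B$. For every prime $p$, the $p$-adic Tate modules of $A_1$ and $B$ are the same saturated submodule of that of $A$. Comparing Weil pairings, we see that the theta divisor of $A$ has degree at most $2$ on $A_1$. Hence $C$ has a map of degree at most $2$ onto $A_1$, and so it has an extra involution. This is a contradiction.
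\end{proof}

\section{Proof of the main theorems}\label{section: proofs}

We start with the reduction from points of bounded degree to $G$-rational points.

\begin{lemma}\label{lemma: symmetrize}
Let $Y\subseteq\cM_\Qbar$ be an irreducible subvariety of positive dimension, $f$ a non-zero rational function on $Y$, and $(y_i)$ a generic sequence of points of $Y$ of bounded degree. Let $C_i$ be the curve at $y_i$. After passing to a subsequence, there are $K$, $Z$, $G$, and $\partial$ as in part i) of Hypothesis~\ref{hypothesis}, a dominant morphism $Z^\circ\to Y$ defined over $K$, and a generic sequence of $G$-rational points $P_i\in Z^\circ(\Qbar)$ above the $y_i$, such that:
\begin{enumerate}[i)]
\item the components of $\partial$ are geometrically irreducible, and they include the poles of $f$;
\item $h(P_i)=O(h(C_i))$ for any ample height $h$ on $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
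Let $K$ be a field of definition of $Y$ and $f$. We may assume that all the $y_i$ have the same degree $e$ over $K$. Let $z_i\in Y^e$ be a list of the conjugates of $y_i$ which begins with $y_i$. We may assume that $(z_i)$ is generic in an irreducible subvariety $Z_0\subseteq Y^e$. The first projection $Z_0\to Y$ is dominant.

Enlarge $K$ so that $Z_0$ is defined over it. A conjugate of $z_i$ over $K$ lies in $Z_0$ and has the form $gz_i$ for a permutation $g$ of the factors. If $gZ_0\neq Z_0$, then $z_i$ lies in the proper closed subset $Z_0\cap g^{-1}Z_0$. Hence almost all the $z_i$ are $G$-rational, where $G$ is the group of automorphisms of $Z_0$ induced by permutations.

By equivariant resolution of singularities, $Z_0$ has a smooth projective $G$-equivariant birational model $Z$ with a $G$-stable simple normal crossings divisor $\partial$ containing the poles of $f$, such that $Z^\circ$ is an open subset of $Z_0$ and the natural map $Z\to(\PP^{14})^e$ is a morphism. Take $P_i=z_i$. A further extension of $K$, which preserves $G$-rationality, gives i). The map to $(\PP^{14})^e$ is generically finite onto its image, so the pullback of $\cO(1,\dots,1)$ is big. The corresponding height of $P_i$ is $e\,h(C_i)+O(1)$, and ii) follows from genericity.
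\end{proof}

For one-dimensional families we use the main theorem of \cite{CT13}, which applies to Tate modules by \cite{CT12}.

\begin{theorem}[Cadoret--Tamagawa]\label{theorem: CT}
Consider an abelian scheme over a smooth geometrically irreducible curve $Y$ over a number field, and let $\Pi$ be the image of $\pi_1(Y)$ on its $\ell$-adic Tate module. For every $d$, all but finitely many closed points of $Y$ of degree at most $d$ have Galois image open in $\Pi$.
\end{theorem}

\subsubsection*{Proof of Theorem~\ref{theorem: local heights}}

The curves $C_i$ are pairwise non-isomorphic over $\Qbar$, so $h(C_i)\to\infty$. Note that in both parts of the theorem no $C_i$ has an extra involution. Choose points $y_i\in\cM(\Qbar)$ of bounded degree which represent the $C_i$.

Suppose that the conclusion fails. After passing to a subsequence, there are $\varepsilon>0$, places $w_i$, and a function $f$ on $\cM$ such that
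\begin{equation}\label{eq: f large}
\log|f(y_i)|_{w_i}\geq\varepsilon\,h(C_i)\qquad\text{for all }i.
\end{equation}
Here $f=p_\mu/R_\nu$ in part i) and $f=p_\mu/p_\nu$ in part ii). We may assume that $(y_i)$ is generic in an irreducible subvariety $Y$ of positive dimension. Let $A$ be the generic Jacobian over $Y$ and let $J_i$ be the Jacobian at $y_i$. The specialization map $\End(A)\to\End(J_i)$ has torsion-free cokernel, and it is an isomorphism for at most one $i$. So we may assume that
\begin{equation}\label{eq: jump}
\End^0(J_i)\neq\End^0(A)\qquad\text{for all }i.
\end{equation}
By Faltings' theorem on endomorphisms over finitely generated fields \cite[Chapter~VI]{FW92}, the Galois image at $y_i$ is then not open in the generic one. Theorem~\ref{theorem: CT} shows that $\dim Y\geq2$.

Apply Lemma~\ref{lemma: symmetrize} and resume the notations of \S\ref{section: monodromy}. Up to $O(1)$, the function $\log|f|_w$ is bounded above by a Weil function of the polar divisor of $f$ on $Z$. By \eqref{eq: f large} and part ii) of the lemma, after passing to a subsequence there are a pole $E$ of $f$ and $\varepsilon'>0$ such that
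\begin{equation}\label{eq: E close}
\lambda_{E,w_i}(P_i)\geq\varepsilon'\,h(P_i)\qquad\text{for all }i.
\end{equation}
Proposition~\ref{proposition: boundary} provides $U$ and $u$ which satisfy Hypothesis~\ref{hypothesis}. Either $U=\Vm$, or we are in part ii) and $U=\fsp$.

We claim that $P_i$ is exceptional for $i$ large. Every endomorphism of $J_i$ is fixed by $G_{K(P_i)}$. If $U=\fsp$, a non-zero element of the quaternion algebra $\End^0(J_i)$ which is skew for the Rosati involution proves the claim. If $U=\Vm$, it suffices to show that the Picard number of $J_i$ is greater than that of $A$. Indeed, some symmetric endomorphism of $J_i$ then has a non-zero projection to $\Vm$.

In case a) of Lemma~\ref{lemma: monodromy} this follows from \eqref{eq: jump}, since a complex abelian surface of Picard number $1$ has endomorphism ring $\Z$. In case b), suppose that $J_i$ has Picard number $2$. If $F$ is a field, \eqref{eq: jump} forces $J_i$ to have CM. There are only finitely many $\Qbar$-isomorphism classes of CM abelian surfaces over number fields of bounded degree \cite{OS18}, so this happens for finitely many $i$. If $F=\Q\times\Q$, then \eqref{eq: jump} forces one of the two elliptic factors of $A$ to acquire CM at $P_i$. Their $j$-invariants are non-constant functions on $Z$, and there are finitely many singular moduli of bounded degree. By genericity, this too happens for finitely many $i$. The claim is proved.

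Theorem~\ref{theorem: Tate} now contradicts \eqref{eq: E close}. \qed

\subsubsection*{Proof of Theorems~\ref{theorem: QM} and~\ref{theorem: all}}

Let $C$ be a genus $2$ curve over a number field, and let $w$ be a finite place of odd residue characteristic. If $w$ does not lie over a bad prime, then in a suitable coordinate the branch points are distinct modulo $w$, and so $\delta_w(C)=0$. If $w$ does not lie over a special prime, then the $R_\nu$ are units too, and so $\iota_w(C)=0$. In particular, a curve with finitely many special primes has no extra involution.

The weights $n_w$ of the places above one place of $\Q$ add up to $1$. If $C$ has at most $s$ bad primes (resp.\ special primes), we therefore deduce from \eqref{eq: product formula} that
\[
h(C)\leq(s+2)\sup_w\delta_w(C)\qquad\Big(\text{resp. } h(C)\leq(s+2)\sup_w\iota_w(C)\Big).
\]
A sequence of such curves with pairwise non-isomorphic endomorphism rings has height tending to infinity. It would thus contradict part ii) (resp.\ part i)) of Theorem~\ref{theorem: local heights}. \qed

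\subsubsection*{Proof of Theorem~\ref{theorem: large prime}}

If $\Jac(C)$ is geometrically split, its elliptic factors are defined over a field of bounded degree. Their CM fields then have bounded class number, and finitely many algebras occur. If $\fp$ divides $2$, then $h(C)$ is bounded. So we may assume that $\fp$ lies over an odd prime $p$, that $\Jac(C)$ is geometrically simple, and that $\End(C)\neq\Z$. In particular, $C$ has no extra involution.

Let $w$ be a place above $\fp$. Choose a coordinate on $\PP^1$ in which no four branch points agree modulo $w$, so that $\max_\mu|p_\mu|_w=1$. As $\fp$ is bad, some branch points do agree. The division algebra $\End(C)\otimes\Q$ cannot act on a $\Q$-vector space of dimension $1$, so the toric rank at $w$ is not $1$. Hence either three branch points agree modulo $w$, or two disjoint pairs of them do.

In the first case, choose $\nu$ so that the three points lie in different pairs. The three quadratic forms then have a common root modulo $w$. In the second case, say $x_1\equiv x_2$ and $x_3\equiv x_4$, choose $\nu=\{13,24,56\}$. Two of the forms are then proportional modulo $w$. In both cases $0<|R_\nu|_w<1$. The quotients $R_\nu/p_\mu$ lie in a field of degree at most $720d$, so
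\[
\iota_w(C)\geq\frac{\log p}{720\,d}\geq\frac{\varepsilon}{720\,d^2}\,h(C).
\]
By part i) of Theorem~\ref{theorem: local heights}, these curves have finitely many endomorphism rings. \qed

\subsubsection*{An open problem}

We close with a case which our method does not reach.

\begin{question}
Do only finitely many real quadratic fields occur as $\End(C)\otimes\Q$, where $C$ is a genus $2$ curve over a number field of degree at most $d$ with at most $s$ bad primes?
\end{question}

The only obstacle is a divisor along which the curve acquires a single non-separating node. Its monodromy fixes a vanishing cycle, but $\SL_2\times\SL_2$ has an open orbit on the standard representation of $\Sp_4$. Such a divisor therefore does not break up into small pieces in the tower attached to real multiplication. By Theorem~\ref{theorem: large prime}, in a sequence of counterexamples the product of the norms of the bad primes would be $\exp(o(h(C)))$.

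\end{document}
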